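\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Embeddings between Lorentz ideals]{A Short Proof of the Classification of Isomorphic Embeddings between Lorentz Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Huang, Sukochev and Yu proved that, apart from the Hilbert--Schmidt class, no Lorentz ideal $C_{p,q}$, $0<p,q<\infty$, is isomorphic to a subspace of a Lorentz ideal with different parameters. We give a short, self-contained proof for the whole range of parameters. The decomposition theorems of Arazy type used in the original proof are replaced by one limit identity, which is derived from the Schmidt expansion. The argument also describes the quasi-norm of every symmetric sequence space $F$ for which $C_F$ embeds into $C_{p,q}$.
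\end{abstract}
\maketitle

\section{Introduction}

The scale $L_{p,q}$ of Lorentz \cite{Lorentz50} refines the $L_p$-scale by a second parameter. Among compact operators it is represented by the ideals $C_{p,q}$, whose elements have singular values in $\ell_{p,q}$. The study of the subspaces of such ideals goes back to Arazy and Lindenstrauss \cite{AL} and to Arazy \cite{Arazy81}. Recent developments, including the quasi-Banach case, can be found in \cite{GHSY,GH,HSY,HSZ}.

\subsection{The classification theorem}
The sequence space $\ell_{p,q}$ always contains a copy of $\ell_q$. Gao, Huang, Sukochev and Yu showed that the corresponding ideals are more rigid.

\begin{theorem}\cite[Theorem 1.6]{GHSY}\label{main}
For $0<p_1,q_1,p_2,q_2<\infty$, an isomorphic embedding of $C_{p_1,q_1}$ into $C_{p_2,q_2}$ exists precisely in the following cases:
\begin{enumerate}
\item $(p_1,q_1)=(2,2)$;
\item $(p_1,q_1)=(p_2,q_2)$.
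\end{enumerate}
\end{theorem}

The proof in \cite{GHSY}, the only one known to us, has three stages. First, a quasi-Banach form of Arazy's theorem on basic sequences (see \cite{Arazy81,HSY,HSZ}) yields an embedding of $\ell_{p_1,q_1}$ into $\ell_{p_2,q_2}\oplus\ell_2$. Second, such embeddings are classified by a case analysis \cite[Proposition 4.3]{GHSY}. Third, an embedding of $C_q$ into $C_{p,q}$, $q\ne p,2$, is excluded by \cite[Lemma 1.5]{GHSY}. That lemma extends \cite[Corollary 5.3]{Arazy81} and rests on the decomposition theorem of \cite{HSY} for maps defined on triangular matrices.

Our purpose is to prove Theorem~\ref{main} without these results. We need only elementary properties of singular values and the definition of the ultrapower of a Hilbert space. In particular, no theory of basic sequences or of their perturbations is used. The theorem is deduced from the following statement.

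\begin{theorem}\label{form}
Let $0<p,q<\infty$ and let $F$ be a quasi-Banach symmetric sequence space such that $C_F$ embeds isomorphically into $C_{p,q}$. Then there exist $\gamma\ge0$ and $b\in C_{p,q}$ such that
\begin{equation}\label{eq:form}
\norm{\alpha}_F\approx\gamma\norm{\alpha}_2+\norm{\alpha\otimes b}_{p,q}
\end{equation}
for all finitely supported sequences $\alpha$.
\end{theorem}

This is a relative of \cite[Corollary 5.3]{Arazy81} and \cite[Lemma 1.5]{GHSY}. Those results allow more general target ideals and have no Hilbertian term. On the other hand, Theorem~\ref{form} permits both sequence spaces to contain $\ell_2$, so it covers all cases of Theorem~\ref{main} at once.

\subsection{The method and its relation to earlier work}
To a bounded sequence in $C_{p,q}$ we attach a number $\delta$, its \emph{defect}, which measures the part of the quasi-norm lost in passing to the ultraproduct operator. Lemma~\ref{BL} expresses this loss by an exact identity. Iterating it shows that, for a sequence tending to zero in the weak operator topology, linear combinations of widely separated terms have quasi-norm comparable to
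\[
\gamma\norm{\alpha}_2+\norm{\alpha\otimes b}_{p,q}+\delta\norm{\alpha}_q .
\]
The last term accounts for the copy of $\ell_q$ in $\ell_{p,q}$, and the task is to remove it. For $q\neq2$, every bounded linear map from $\ell_2$ to $C_{p,q}$ sends some orthonormal sequence to a sequence with zero defect. We apply this fact twice, once to the row vector and once to the column vector of a rank one matrix, and obtain \eqref{eq:form}.

Several of the underlying ideas are known. The splitting of a sequence into a row, a column and a diagonal part comes from \cite{AL,Arazy81}, as does the use of the absence of $\ell_2$ to suppress the diagonal part. Proposition~\ref{model} is a limit version of that splitting. Its last assertion is a version of the classical lemma on uniformly null sequences in Lorentz spaces \cite{ACL,CD88}, which is used in \cite{HSZ} to compare second indices. Lemma~\ref{BL} is modelled on the Brezis--Lieb lemma \cite{BL}; see \cite{RX} for related splittings in ultrapowers of noncommutative $L_p$-spaces. Iterated limits of norms belong to the theory of spreading models and stability \cite{BS,KM}, and were studied for operator ideals in \cite{Arazy83}. What we add is the use of the defect identity, together with the two-step selection in Proposition~\ref{bilinear}, in place of the decomposition theorems.

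\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ independent of the variables under consideration, and $A\approx B$ if $A\lesssim B\lesssim A$. The letter $H$ denotes an infinite-dimensional Hilbert space, not necessarily separable. An operator on a closed subspace is always extended by zero to the whole space. The unit vector basis of $\ell_2$ is $\{e_k\}_{k\ge1}$. The space of finitely supported sequences is $c_{00}$, and $1_n\in c_{00}$ consists of $n$ ones followed by zeros. In the expressions $\norm{\alpha}_{p,q}$ and $\alpha\otimes b$, a sequence $\alpha$ is regarded as a diagonal operator; thus $\alpha\otimes b=\bigoplus_i\alpha_ib$.

\subsection{Lorentz ideals}
Let $\norm{\cdot}_\infty$ be the operator norm. For a compact operator $x$, put
\[
\mu(t;x)=\inf\{\norm{x-z}_\infty:\operatorname{rank}z\le t\},\qquad t\ge0.
\]
This function is constant on each interval $[j,j+1)$, and its values $\mu(j;x)$, $j=0,1,\dots$, are the singular values of $x$. For a symmetric sequence space $F$, the ideal $C_F$ on $\ell_2$ carries the $F$-quasi-norm of the sequence of singular values.

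For $0<p,q<\infty$ and real $N\ge0$, define the \emph{tails} of $x$ and its Lorentz quasi-norm by
\[
\tau_N(x)=\Big(\int_N^\infty\mu(t;x)^q\,dt^{q/p}\Big)^{1/q},\qquad \norm{x}_{p,q}=\tau_0(x).
\]
The ideal $C_{p,q}(H)$ consists of the compact operators on $H$ with $\norm{x}_{p,q}<\infty$, and $C_{p,q}=C_{p,q}(\ell_2)$. Since $(j+1)^{q/p}-j^{q/p}\approx(j+1)^{q/p-1}$, our quasi-norm is equivalent to the one in \cite{GHSY}. A compact operator is supported on a separable subspace, so we may regard an element of $C_{p,q}(H)$ as an element of $C_{p,q}$ when only its singular values matter.

For $x\in C_{p,q}(H)$, we have $\tau_N(x)\to0$ as $N\to\infty$, and
\begin{equation}\label{basic}
\norm{x}_\infty\le\norm{x}_{p,q},\qquad
\mu(t;x)\le t^{-1/p}\norm{x}_{p,q},\qquad
\norm{1_n\otimes x}_{p,q}=n^{1/p}\norm{x}_{p,q}.
\end{equation}
Let $0<\theta<1$ and $\nu=\min\{1,q\}$. By the definition of $\mu$,
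\[
\mu(t;y+x)\le\mu(\theta t;y)+\mu((1-\theta)t;x).
\]
The $\nu$-triangle inequality in $L_q$ and a change of variables therefore give
\begin{equation}\label{theta}
\tau_N(y+x)^\nu\le\theta^{-\nu/p}\tau_{\theta N}(y)^\nu+(1-\theta)^{-\nu/p}\tau_{(1-\theta)N}(x)^\nu .
\end{equation}
Taking $\theta=1/2$, we find $\kappa=\kappa(p,q)\ge1$ such that
\begin{equation}\label{kappa}
\tau_{2N}(y+x)\le\kappa\big(\tau_N(y)+\tau_N(x)\big),\qquad N\ge0.
\end{equation}
The case $N=0$ is the quasi-triangle inequality.

\subsection{Ultrapowers and iterated limits}
Fix a free ultrafilter $\cU$ on $\mathbb N$. The ultrapower $H_\cU$ is the Hilbert space of bounded sequences in $H$, with the inner product $\lim_{k\to\cU}\langle f_k,g_k\rangle$, modulo the sequences of length zero. The constant sequences form a copy of $H$ in $H_\cU$. A bounded sequence of operators $\{y_k\}$ on $H$ defines its \emph{ultraproduct} $\hat y$ on $H_\cU$ by $\hat y\{f_k\}=\{y_kf_k\}$. This operator depends linearly on $\{y_k\}$, and $\norm{\hat y}_\infty\le\lim_{k\to\cU}\norm{y_k}_\infty$.

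For a bounded real function $\varphi$ on $\mathbb N^n$, write
\[
\Lim\varphi=\lim_{k_1\to\cU}\cdots\lim_{k_n\to\cU}\varphi(k_1,\dots,k_n).
\]
This number depends only on the values of $\varphi$ at tuples $k_1<\dots<k_n$. If finitely many strict inequalities $\Lim\varphi_j<c_j$ hold, then, choosing $k_1,\dots,k_n$ in turn, we find an increasing tuple, with $k_1$ as large as we please, at which $\varphi_j<c_j$ for all $j$.

\section{Bounded sequences in $C_{p,q}$}

\begin{definition}
The defect of a bounded sequence $\{y_k\}$ in $C_{p,q}(H)$ is
\[
\delta(\{y_k\})=\lim_{N\to\infty}\lim_{k\to\cU}\tau_N(y_k).
\]
\end{definition}

The outer limit exists by monotonicity. By \eqref{kappa}, the bounded sequences with zero defect form a linear space.

\begin{lemma}\label{BL}
Let $\{y_k\}$ be a bounded sequence in $C_{p,q}(H)$ with defect $\delta$. Then $\hat y\in C_{p,q}(H_\cU)$, and for all $x\in C_{p,q}(H)$ and $N\ge0$,
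\begin{equation}\label{eq:BL}
\lim_{k\to\cU}\tau_N(x+y_k)^q=\tau_N(x+\hat y)^q+\delta^q .
\end{equation}
\end{lemma}

\begin{proof}
Take Schmidt expansions
\[
y_k=\sum_{j\ge0}\mu(j;y_k)\langle\cdot,g_{k,j}\rangle f_{k,j},
\]
where $\{f_{k,j}\}_j$ and $\{g_{k,j}\}_j$ are orthonormal. By \eqref{basic}, these series converge in operator norm uniformly in $k$. Hence
\[
\hat y=\sum_{j\ge0}\Big(\lim_{k\to\cU}\mu(j;y_k)\Big)\langle\cdot,g_j\rangle f_j,
\]
where the vectors $f_j=\{f_{k,j}\}_k$ and $g_j=\{g_{k,j}\}_k$ form two orthonormal sequences in $H_\cU$. Thus $\mu(t;\hat y)=\lim_{k\to\cU}\mu(t;y_k)$. For $M>N$ we have
\[
\tau_N(y_k)^q=\int_N^M\mu(t;y_k)^q\,dt^{q/p}+\tau_M(y_k)^q,
\]
and the integral involves only finitely many singular values. Letting $k\to\cU$ and then $M\to\infty$, we obtain \eqref{eq:BL} for $x=0$. In particular, $\hat y\in C_{p,q}(H_\cU)$.

For general $x$, apply this case to $\{x+y_k\}$. The expansion above shows that the ultraproduct of the constant sequence $x$ is $x$ itself, extended by zero. So the ultraproduct of $\{x+y_k\}$ is $x+\hat y$, and it remains to see that its defect is $\delta$. Since the tails of $x$ tend to zero, \eqref{theta} gives $\delta(\{x+y_k\})\le\theta^{-1/p}\delta$. Letting $\theta\uparrow1$, we get $\delta(\{x+y_k\})\le\delta$. The reverse inequality follows by adding $-x$ to $\{x+y_k\}$.
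\end{proof}

\begin{proposition}\label{model}
Let $\{y_k\}$ be a bounded sequence in $C_{p,q}(H)$ which has defect $\delta$ and tends to zero in the weak operator topology. There exist $a,b\in C_{p,q}$ such that, for all $\alpha=(\alpha_1,\dots,\alpha_n)\in c_{00}$ and $N\ge0$,
\begin{align}
\Lim\Big\|\sum_{i=1}^n\alpha_iy_{k_i}\Big\|_{p,q}
&\approx\norm{a}_{p,q}\norm{\alpha}_2+\norm{\alpha\otimes b}_{p,q}+\delta\norm{\alpha}_q,\label{norms}\\
\Lim\tau_{2N}\Big(\sum_{i=1}^n\alpha_iy_{k_i}\Big)
&\lesssim\tau_N(a)\norm{\alpha}_2+\norm{\alpha\otimes b}_{p,q}+\delta\norm{\alpha}_q,\label{tails}
\end{align}
with constants depending only on $p$ and $q$. If $\norm{y_k}_\infty\to0$, then
\begin{equation}\label{flat}
\Lim\norm{y_{k_1}+\dots+y_{k_n}}_{p,q}=n^{1/q}\lim_{k\to\cU}\norm{y_k}_{p,q}.
\end{equation}
\end{proposition}

\begin{proof}
Write $H_\cU=H\oplus K$. The compression of $\hat y$ to $H$ is the weak operator limit of $\{y_k\}$, so
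\[
\hat y=\begin{pmatrix}0&u\\ v&b\end{pmatrix}.
\qquad\text{Put}\qquad
a=\begin{pmatrix}0&u\\ v&0\end{pmatrix}.
\]
The corners of $\hat y$ have finite quasi-norm, and hence $a,b\in C_{p,q}$. Let $K_1,\dots,K_n$ be copies of $K$. On $H\oplus K_1\oplus\dots\oplus K_n$, let $z_i$ be the copy of $\hat y$ acting on $H\oplus K_i$, and set
\[
Z=\sum_{i=1}^n\alpha_iz_i=
\begin{pmatrix}
0&\alpha_1u&\cdots&\alpha_nu\\
\alpha_1v&\alpha_1b&&0\\
\vdots&&\ddots&\\
\alpha_nv&0&&\alpha_nb
\end{pmatrix}.
\]
We claim that
\begin{equation}\label{exact}
\Lim\tau_N\Big(\sum_{i=1}^n\alpha_iy_{k_i}\Big)^q=\tau_N(Z)^q+\delta^q\norm{\alpha}_q^q,\qquad N\ge0.
\end{equation}

Fix $i$ and $k_1,\dots,k_{i-1}$. Let $L=K_{i+1}\oplus\dots\oplus K_n$ and
\[
x=\sum_{j<i}\alpha_jy_{k_j}+\sum_{j>i}\alpha_jz_j\in C_{p,q}(H\oplus L).
\]
Apply Lemma~\ref{BL} on $H\oplus L$ to $x$ and the sequence $\{\alpha_iy_k\}_k$. In $(H\oplus L)_\cU=H\oplus K\oplus L_\cU$, the operator $x$ acts on $H\oplus L$, while the ultraproduct of the sequence is $\alpha_i\hat y$, acting on $H\oplus K$. Identifying $K$ with $K_i$, we obtain
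\[
\lim_{k_i\to\cU}\tau_N(x+\alpha_iy_{k_i})^q=\tau_N(x+\alpha_iz_i)^q+|\alpha_i|^q\delta^q .
\]
Using this for $i=n,n-1,\dots,1$ proves \eqref{exact}.

Now write $Z=D+X$, where $D=0\oplus(\alpha\otimes b)$, and $X$ consists of the row $R=(\alpha_iu)_i$ and the column $V=(\alpha_iv)_i$. We have
\[
X^*X=V^*V\oplus R^*R,\qquad V^*V=\norm{\alpha}_2^2\,v^*v,\qquad RR^*=\norm{\alpha}_2^2\,uu^*,
\]
and so $\mu(X)=\norm{\alpha}_2\,\mu(a)$. Thus \eqref{tails} follows from \eqref{exact} and \eqref{kappa}. Changing the sign on $H$ shows that $D-X$ is unitarily equivalent to $D+X$. The quasi-triangle inequality then gives $\norm{Z}_{p,q}\approx\norm{X}_{p,q}+\norm{D}_{p,q}$, and \eqref{norms} follows from \eqref{exact} with $N=0$.

Finally, if $\norm{y_k}_\infty\to0$, then $\hat y=0$ and $Z=0$, while $\delta=\lim_{k\to\cU}\norm{y_k}_{p,q}$ by Lemma~\ref{BL}. In this case \eqref{exact} gives \eqref{flat}.
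\end{proof}

\section{Isomorphic embeddings into $C_{p,q}$}

\subsection{Comparison of parameters}
The next lemma recovers the parameters from an estimate of the form \eqref{norms}.

\begin{lemma}\label{indices}
Let $0<p,q,r,s<\infty$, $b\in C_{p,q}$ and $\gamma,\delta\ge0$ satisfy
\begin{equation}\label{equiv}
\norm{\alpha}_{r,s}\approx\gamma\norm{\alpha}_2+\norm{\alpha\otimes b}_{p,q}+\delta\norm{\alpha}_q,\qquad\alpha\in c_{00}.
\end{equation}
Assume that $\gamma=0$ or $(r,s)\ne(2,2)$. Then $s=q$. If in addition $\delta=0$, then $r=p$.
\end{lemma}

\begin{proof}
We first find $\beta_k\in c_{00}$ such that
\[
\norm{\beta_k}_{r,s}=1,\qquad\norm{\beta_k}_\infty\to0,\qquad\gamma\norm{\beta_k}_2\to0 .
\]
If $\gamma=0$, take $\beta_k=k^{-1/r}1_k$. If $\gamma>0$, then $(r,s)\ne(2,2)$ and $\norm{\cdot}_2\lesssim\norm{\cdot}_{r,s}$. These two quasi-norms are not equivalent. Otherwise, testing on $1_n$ would give $r=2$, and testing on $\{j^{-1/2}\}_{j=1}^n$ would then give $(\log n)^{1/s}\approx(\log n)^{1/2}$, that is, $s=2$. Hence we can choose $\beta_k$ with $\norm{\beta_k}_{r,s}=1$ and $\norm{\beta_k}_2\to0$.

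By \eqref{equiv}, the sequences of operators $\{\beta_k\}$, $\{\gamma\beta_k\}$, $\{\beta_k\otimes b\}$ and $\{\delta\beta_k\}$ are bounded in $C_{r,s}$, $C_{2,2}$, $C_{p,q}$ and $C_{q,q}$, respectively. All four tend to zero in operator norm. Substitute $\alpha=\beta_{k_1}+\dots+\beta_{k_n}$ in \eqref{equiv} and apply \eqref{flat} to each term. The result is
\[
n^{1/s}\approx\lambda n^{1/q}\quad(n\ge1),\qquad\text{where }
\lambda=\lim_{k\to\cU}\big(\norm{\beta_k\otimes b}_{p,q}+\delta\norm{\beta_k}_q\big).
\]
Therefore $\lambda>0$ and $s=q$.

If $\delta=0$, substitute $\alpha=1_n\otimes\beta_k$ instead. By \eqref{basic},
\[
n^{1/r}\approx n^{1/2}\gamma\norm{\beta_k}_2+n^{1/p}\norm{\beta_k\otimes b}_{p,q}.
\]
Letting $k\to\cU$ gives $n^{1/r}\approx\lambda n^{1/p}$ for all $n$, so $r=p$.
\end{proof}

\subsection{Removing the defect}
If $S:\ell_2\to C_{p,q}(H)$ is bounded and linear, then by \eqref{basic} each functional $\eta\mapsto\langle(S\eta)f,g\rangle$ is bounded on $\ell_2$. Hence the image under $S$ of any orthonormal sequence tends to zero in the weak operator topology.

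\begin{lemma}\label{linear}
Let $q\ne2$ and let $S:\ell_2\to C_{p,q}(H)$ be bounded and linear. There exists an orthonormal sequence $\{\eta_m\}\subset c_{00}$ such that $\{S\eta_m\}$ has zero defect.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{model} to $y_k=Se_k$, and put $\rho(\alpha)=\norm{\alpha\otimes b}_{p,q}+\delta\norm{\alpha}_q$. Since $S$ is bounded, \eqref{norms} gives $\rho(\alpha)\lesssim\norm{\alpha}_2$. The reverse estimate fails, for otherwise Lemma~\ref{indices} with $\gamma=0$ and $r=s=2$ would give $q=2$. So for every $m$ there is $\alpha^{(m)}\in c_{00}$ with $\|\alpha^{(m)}\|_2=1$ and $\rho(\alpha^{(m)})<1/m$.

Let $C$ be the constant in \eqref{tails}. For $m=1,2,\dots$ in turn, \eqref{tails} allows us to choose increasing indices $k_i$, larger than all those used before, so that $\eta_m=\sum_i\alpha_i^{(m)}e_{k_i}$ satisfies
\[
\tau_{2N}(S\eta_m)<C\big(\tau_N(a)+1/m\big),\qquad N=1,\dots,m.
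\]
The $\eta_m$ are disjointly supported unit vectors, and $\lim_{m\to\cU}\tau_{2N}(S\eta_m)\le C\tau_N(a)$ for every integer $N\ge1$. The right-hand side tends to zero as $N\to\infty$.
\end{proof}

\begin{proposition}\label{bilinear}
Let $B:\ell_2\times\ell_2\to C_{p,q}$ be bounded and bilinear. There exist orthonormal sequences $\{\xi_k\}$ and $\{\zeta_k\}$ such that $\{B(\xi_k,\zeta_k)\}$ tends to zero in the weak operator topology and, if $q\ne2$, has zero defect.
\end{proposition}

\begin{proof}
Suppose first that $q\ne2$. Define
\[
S_1\eta=\bigoplus_{i\ge1}(2\kappa)^{-i}B(e_i,\eta),\qquad\eta\in\ell_2.
\]
Iterating the quasi-triangle inequality gives $\|\sum_{i\le n}x_i\|_{p,q}\le\sum_{i\le n}\kappa^i\norm{x_i}_{p,q}$, so the partial direct sums have quasi-norm at most $\norm{B}\norm{\eta}_2$. Their singular values increase to those of $S_1\eta$. Hence $S_1$ is a bounded linear map into $C_{p,q}(\ell_2\otimes\ell_2)$.

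Lemma~\ref{linear} provides an orthonormal sequence $\{\eta_j\}$ such that $\{S_1\eta_j\}$ has zero defect. Passing to a direct summand does not increase singular values, so $\{B(e_i,\eta_j)\}_j$ has zero defect for each $i$. By linearity, the same holds for $\{B(\xi,\eta_j)\}_j$ whenever $\xi\in c_{00}$.

For $\xi\in\ell_2$, let $S_2\xi$ be the ultraproduct of $\{B(\xi,\eta_j)\}_j$. By Lemma~\ref{BL} with $x=0$, the linear map $S_2:\ell_2\to C_{p,q}((\ell_2)_\cU)$ is bounded, and
\begin{equation}\label{noloss}
\lim_{j\to\cU}\tau_N(B(\xi,\eta_j))=\tau_N(S_2\xi),\qquad\xi\in c_{00},\ N\ge0.
\end{equation}
A second application of Lemma~\ref{linear} provides an orthonormal sequence $\{\xi_k\}\subset c_{00}$ such that $\{S_2\xi_k\}$ has zero defect.

For fixed $k$, the operators $B(\xi_k,\eta_j)$ tend to zero in the weak operator topology as $j\to\infty$. Together with \eqref{noloss}, this lets us choose $j_1<j_2<\cdots$ so that $y_k=B(\xi_k,\eta_{j_k})$ satisfies
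\begin{enumerate}
\item[(a)] $|\langle y_ke_l,e_m\rangle|<1/k$ for $1\le l,m\le k$;
\item[(b)] $\tau_N(y_k)<\tau_N(S_2\xi_k)+1/k$ for $N=1,\dots,k$.
\end{enumerate}
The bounded sequence $\{y_k\}$ tends to zero in the weak operator topology by (a), and has zero defect by (b). Put $\zeta_k=\eta_{j_k}$.

If $q=2$, take $\xi_k=\eta_k=e_k$ and choose $j_k$ subject to (a) alone.
\end{proof}

\subsection{Proofs of the main results}
For $\xi,\zeta\in\ell_2$, let $\xi\zeta^{\mathsf T}$ denote the operator with matrix $(\xi(i)\zeta(j))_{i,j}$. It has rank at most one and operator norm $\norm{\xi}_2\norm{\zeta}_2$.

\begin{proof}[Proof of Theorem~\ref{form}]
Let $T:C_F\to C_{p,q}$ be an isomorphic embedding. Apply Proposition~\ref{bilinear} to $B(\xi,\zeta)=T(\xi\zeta^{\mathsf T})$, and put $y_k=T(\xi_k\zeta_k^{\mathsf T})$. For $k_1<\dots<k_n$, the singular values of $\sum_i\alpha_i\xi_{k_i}\zeta_{k_i}^{\mathsf T}$ are the numbers $|\alpha_i|$, together with zeros. Hence, by \eqref{norms},
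\[
\norm{\alpha}_F\approx\Lim\Big\|\sum_{i=1}^n\alpha_iy_{k_i}\Big\|_{p,q}
\approx\norm{a}_{p,q}\norm{\alpha}_2+\norm{\alpha\otimes b}_{p,q}+\delta\norm{\alpha}_q .
\]
Here $\delta=0$ or $q=2$. In both cases \eqref{eq:form} holds with $\gamma=\norm{a}_{p,q}+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $C_{p_1,q_1}$ embeds into $C_{p_2,q_2}$ and that $(p_1,q_1)\ne(2,2)$. Theorem~\ref{form} gives \eqref{equiv} with $(r,s)=(p_1,q_1)$, $(p,q)=(p_2,q_2)$ and $\delta=0$. By Lemma~\ref{indices}, $(p_1,q_1)=(p_2,q_2)$.

Conversely, in case (2) the identity is an embedding. In case (1), $C_{2,2}$ is a separable Hilbert space, and $\xi\mapsto\xi e_1^{\mathsf T}$ maps $\ell_2$ isometrically into $C_{p_2,q_2}$.
\end{proof}

\begin{rem}
If $c_{00}$ is dense in $F$, then \eqref{eq:form} is also sufficient for $C_F$ to embed into $C_{p,q}$. Indeed, let $J:C_{2,2}\to C_{p,q}$ be an isometric embedding. Applying \eqref{eq:form} to the singular values of a finite rank operator $x$ gives $\norm{\gamma Jx\oplus(x\otimes b)}_{p,q}\approx\norm{x}_{C_F}$. The map $x\mapsto\gamma Jx\oplus(x\otimes b)$ therefore extends to an isomorphic embedding of $C_F$.
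\end{rem}

\end{document}
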